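# A short proof of Wu's theorem on Legendrian surgeries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu proved that Legendrian surgeries on different stabilizations of a Legendrian link are non-isotopic, up to a homological ambiguity, when the ambient contact manifold is weakly fillable or has nonzero Ozsváth–Szabó invariant. We give a short proof with a slightly sharper conclusion. The main new step is an elementary divisibility argument that replaces the Spin$^c$-refined naturality theorem of Plamenevskaya and Ghiggini.

## 1. Introduction

Three-manifolds are closed, connected and oriented. Contact structures are positive and cooriented, fillings are connected, and links are oriented. Coefficients are in $\mathbb Z$, except for classes of differential forms.

Let $L=K^1\cup\dots\cup K^m$ be a Legendrian link in $(M,\xi)$, with closed tubular neighbourhood $V$. For $i=1,2$, form $L_i=K_i^1\cup\dots\cup K_i^m$ inside $V$ by giving $K^j$ exactly $p_i^j$ positive and $s^j-p_i^j$ negative stabilizations. A smooth isotopy $\phi_t$ supported in $V$ carries $L_1$ to $L_2$ and matches their contact framings. As in [Wu], it identifies the two surgered manifolds. Legendrian surgery on $L_1$ and $L_2$ thus gives contact structures $\xi_1,\xi_2$ on one manifold $M'$.

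**Theorem.** *Suppose that $\xi_1$ and $\xi_2$ are isotopic, and that either*

1. *$(M,\xi)$ has a weak symplectic filling $(W,\omega)$, in which case put $B=W$; or*
2. *$c^+(\xi)\neq0$, in which case put $B=M$.*

*Then there is a class $\zeta\in H^1(B)$ such that*
$$p_1^j-p_2^j=\langle\zeta,[K^j]\rangle\qquad\text{for all }j.$$

In particular, $p_1^j=p_2^j$ if $[K^j]$ is torsion in $H_1(B)$. Otherwise $p_1^j-p_2^j$ is divisible by $d^j=\gcd\{\langle\eta,[K^j]\rangle:\eta\in H^1(B)\}$. Wu's main theorem [Wu, Theorem 1.4] makes these two assertions about $2(p_1^j-p_2^j)$, so it follows in full.

### Previous proofs

For the standard $S^3$, the result follows from work of Lisca–Matić [LM] and Gompf [Go]. The simplest proof of the general case that I know is Wu's. It shows that the two surgeries give the same Spin$^c$ structure on a 4-manifold, and then compares Chern classes.

- In case (1), Wu makes the two symplectic forms cohomologous by constructing a five-dimensional family of handle attachments. He then applies twisted Heegaard Floer theory. His Remark 3.8 notes that a theorem of Kronheimer–Mrowka [KM] can replace this last step.
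- In case (2), he quotes Ghiggini's refined naturality theorem [Gh, Lemma 2.11], which extends a result of Plamenevskaya [P]. Ghiggini's proof uses the computation of the Floer maps of Lefschetz fibrations [OS3] and Eliashberg's symplectic capping of open books [E]. The theorem was later extended to all Stein cobordisms [HT].
- In both cases, he compares Chern classes using convex annuli and a splitting of the tangent bundle built from an explicit $SU(2)$-frame on the handle.

### What is new

We keep Wu's plan of comparing two Spin$^c$ structures, and simplify it as follows.

- **Case (2) needs neither Ghiggini's theorem nor its proof.** We use only the original naturality statement, summed over all Spin$^c$ structures. That statement gives the same answer for $\xi_1$ and $\xi_2$. We show that any non-canonical term in the sum would give a nonzero homology class divisible by every positive integer (Section 4). The proof uses linking numbers and Mayer–Vietoris. To my knowledge this argument is new.
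- **The geometric constructions are unnecessary.** The two symplectic forms differ by the differential of an evident 1-form. The Spin$^c$ structures are compared using only that the cores of the handles are Lagrangian.
- **The conclusion is sharper.** The factor $2$ disappears, and one class $\zeta$ serves all components.

The last step of case (1) is the one in Wu's Remark 3.8. None of Wu's lemmas is used. Beyond standard topology and Weinstein's handle, we quote only the statements (KM) and (H1)–(H3) below.

## 2. Reduction to an equality of Spin$^c$ structures

**Handles.** Fix a contact form $\alpha$ for $\xi$. For any Legendrian link $\Lambda$, let $X_\Lambda$ be $M\times[0,1]$ with thin Weinstein handles attached along $\Lambda\times1$ [We]. It is a cobordism from $M=M\times0$ to the surgered manifold $(M_\Lambda,\xi_\Lambda)$.

The form $e^t\alpha$ extends to a 1-form $\lambda_\Lambda$ on $X_\Lambda$ which restricts to a contact form for $\xi_\Lambda$, and $d\lambda_\Lambda$ is symplectic. For each component $K$, the core of its handle together with $K\times[0,1]$ is a Lagrangian disc with boundary $K$. We call it the *core disc*.

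**Weak fillings.** In case (1), we first add a standard collar to $W$ (compare [E, NW]). Since $H^2(V;\mathbb R)=0$, we can write $\omega|_{TM}=\beta+d\gamma$, where $\beta$ is closed and vanishes on $V$. By the neighbourhood theorem for hypersurfaces, $\omega=\omega|_{TM}+d(r\alpha)$ on a collar $M\times(-\epsilon,0]$. Extend it over $r\ge0$ by
$$\Omega=\beta+d\big(\rho(r)\gamma+r\alpha\big),$$
where $\rho$ decreases from $1$ to $0$ on $[R,2R]$, is constant on either side, and satisfies $|\rho'|\le2/R$. Then
$$\Omega^2=2\,dr\wedge(\alpha+\rho'\gamma)\wedge(\beta+\rho\,d\gamma+r\,d\alpha).$$
For $0\le r\le R$ this is positive because $\omega|_\xi>0$. For $r\ge R$ it equals $2r\,dr\wedge(\alpha\wedge d\alpha+O(1/R))$, which is positive if $R$ is large. In the same way $\Omega|_\xi>0$.

Absorb $M\times[0,2R]$ into $W$, put $r=2Re^t$, and rename $2R\alpha$ as $\alpha$. Now $\omega$ continues over $M\times[0,1]$ as $\beta+d(e^t\alpha)$.

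**Two forms on one manifold.** In case (2), put $\beta=0$. In both cases, extend $\beta$ by zero over the handles. Then $Z_i=B\cup_M X_{L_i}$ has a symplectic form $\omega_i$, equal to $\beta+d\lambda_{L_i}$ on $X_{L_i}$. In case (1), it equals $\omega$ on $W$ and weakly fills $\xi_i$.

Take $\phi_t$ to be stationary near $t=0,1$, with $\phi_1$ matching the attaching maps. Identify $Z_1$ with $Z_2$ by $(x,t)\mapsto(\phi_t(x),t)$ on $M\times[0,1]$, and by the identity on $B$ and on the handles. This identification preserves $\beta$. Call the resulting manifold $Z$, and let $\mathfrak k_i$ be the canonical Spin$^c$ structure of $\omega_i$ on $Z$.

**Lemma 1.** *If $\mathfrak k_1=\mathfrak k_2$, then the conclusion of the Theorem holds.*

*Proof.* This is a relative form of Gompf's rotation number formula [Go, Proposition 2.3].

Choose $\omega_i$-compatible almost complex structures $J_i$ that agree along $B$ and preserve $\xi$ along $V=V\times0$. Since they agree along $B$, the difference $\mathfrak k_2-\mathfrak k_1$ lifts to a class $e\in H^2(Z,B)$. Its double $2e$ is the difference class of the line bundles $\det(TZ,J_2)$ and $\det(TZ,J_1)$, which coincide over $B$. Over $V$, identify both bundles with $\xi$ by $v\mapsto\partial_t\wedge v$, and fix a trivialization $\tau$ of $\xi|_V$.

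The core disc $D_i^j$ of $K_i^j$ is Lagrangian for $\omega_i$. Its oriented area element is therefore a nowhere zero section of $\det(TZ,J_i)$ over the disc. On the boundary, this section is a real multiple of the tangent vector of $K_i^j$. So the Chern number of $\det(TZ,J_i)$ on $D_i^j$, relative to $\tau$, is $-\operatorname{rot}_\tau(K_i^j)$.

The discs $D_1^j$ and $D_2^j$ represent the same class $D^j\in H_2(Z,V)$, because $\phi_t$ is supported in $V$. A stabilization of sign $\pm$ changes the rotation number by $\pm1$. Hence
$$2\langle e,D^j\rangle=\operatorname{rot}_\tau(K_1^j)-\operatorname{rot}_\tau(K_2^j)=2(p_1^j-p_2^j).$$

If $\mathfrak k_1=\mathfrak k_2$, then $e$ maps to zero in $H^2(Z)$, so $e=\delta\zeta$ for some $\zeta\in H^1(B)$. Thus $p_1^j-p_2^j=\langle\delta\zeta,D^j\rangle=\langle\zeta,[K^j]\rangle$. ∎

## 3. The weakly fillable case

Let $Z$ be a compact connected oriented 4-manifold with a contact structure $\xi'$ on its boundary. Let $\mathrm{Spin}^c(Z,\xi')$ be the $H^2(Z,\partial Z)$-torsor of Spin$^c$ structures on $Z$ identified along $\partial Z$ with that of $\xi'$. Kronheimer and Mrowka define a function $SW:\mathrm{Spin}^c(Z,\xi')\to\mathbb Z$, which up to sign depends only on $(Z,\xi')$. They prove the following [KM, Theorems 1.1 and 1.2].

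**(KM)** *Let $(Z,\omega')$ weakly fill $\xi'$, with canonical element $\mathfrak s_{\omega'}\in\mathrm{Spin}^c(Z,\xi')$. Then $SW(\mathfrak s_{\omega'})\ne0$. If $SW(\mathfrak s)\neq0$, then $[\omega']\cdot(\mathfrak s-\mathfrak s_{\omega'})\ge0$, with equality only if $\mathfrak s=\mathfrak s_{\omega'}$.*

*Proof of the Theorem in case (1).* The 1-form $\lambda_{L_1}-\lambda_{L_2}$ vanishes near $M\times0$, so it extends by zero over $W$. Its differential is $\omega_1-\omega_2$. Hence $[\omega_1]=[\omega_2]$.

Extend an isotopy of $M'$ taking $\xi_1$ to $\xi_2$ to an isotopy of $Z$, and pull back $\omega_2$ by its final map. This changes neither $[\omega_2]$ nor $\mathfrak k_2$. Both forms now fill $\xi_1$, so (KM) gives
$$[\omega_1]\cdot(\mathfrak s_{\omega_2}-\mathfrak s_{\omega_1})\ge0,\qquad[\omega_2]\cdot(\mathfrak s_{\omega_1}-\mathfrak s_{\omega_2})\ge0.$$
The left sides sum to zero, so both vanish, and $\mathfrak s_{\omega_1}=\mathfrak s_{\omega_2}$. Thus $\mathfrak k_1=\mathfrak k_2$, and Lemma 1 applies. ∎

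## 4. The case $c^+(\xi)\neq0$

Let $X$ be a cobordism from $Y$ to $Y'$, and let $\mathfrak s\in\mathrm{Spin}^c(X)$. Turning $X$ upside down gives a map $F_{X,\mathfrak s}:HF^+(-Y')\to HF^+(-Y)$, which up to sign is a smooth invariant [OS1]. It is zero on the summands $HF^+(-Y',\mathfrak t)$ with $\mathfrak t\ne\mathfrak s|_{Y'}$.

We use three basic facts. The sums are finite on each element, and hold for some choice of signs. The signs will not matter.

**(H1)** *Composition* [OS1, Theorem 3.4]. If $X$ is $X_1$ followed by $X_2$, then $F_{X_1,\mathfrak s_1}\circ F_{X_2,\mathfrak s_2}=\sum\pm F_{X,\mathfrak s}$, summed over all $\mathfrak s$ restricting to $\mathfrak s_1$ and $\mathfrak s_2$.

**(H2)** *Invariance* [OS2]. Up to sign, $c^+(\xi)$ is an isotopy invariant. It lies in $HF^+(-M,\mathfrak s_\xi)$, where $\mathfrak s_\xi$ is the Spin$^c$ structure of $\xi$.

**(H3)** *Summed naturality* ([OS2, Theorem 4.2]; see [LS, Theorem 2.3] for the translation to Legendrian knots). For every Legendrian link $\Lambda$ in any $(M,\xi)$,
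$$c^+(\xi)=\sum_{\mathfrak s\in\mathrm{Spin}^c(X_\Lambda)}\pm F_{X_\Lambda,\mathfrak s}\big(c^+(\xi_\Lambda)\big).$$
The statement for links follows from the one for knots by (H1).

### Indexing the terms by homology classes

Let $\mathfrak k_\Lambda$ be the canonical Spin$^c$ structure of $(X_\Lambda,d\lambda_\Lambda)$. It restricts to $\mathfrak s_{\xi_\Lambda}$ on $M_\Lambda$. For a sublink $\Lambda\subset\Lambda'$, we have $X_\Lambda\subset X_{\Lambda'}$, and $\mathfrak k_{\Lambda'}$ restricts to $\mathfrak k_\Lambda$.

Let $D$ be the union of the core discs. Since $X_\Lambda$ deformation retracts onto $M\cup D$, excision and duality give
$$H^2(X_\Lambda)\cong H^2(X_\Lambda,D)\cong H^2(M,\Lambda)\cong H_1(M\setminus\Lambda).$$
A curve $c\subset M\setminus\Lambda$ corresponds to the Poincaré dual of the annulus $c\times[0,1]$. This description has two consequences.

- Restriction from $X_{\Lambda'}$ to $X_\Lambda$ is the map $H_1(M\setminus\Lambda')\to H_1(M\setminus\Lambda)$ induced by inclusion.
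- Restriction from $X_\Lambda$ to $M_\Lambda$ is the Dehn filling map $H_1(M\setminus\Lambda)\to H_1(M_\Lambda)$. Its kernel is the subgroup $G_\Lambda$ generated by the *surgery longitudes*, that is, the push-offs of the components along their surgery framings.

For $x\in H_1(M\setminus\Lambda)$, put
$$f_\Lambda(x)=F_{X_\Lambda,\,\mathfrak k_\Lambda+x}\big(c^+(\xi_\Lambda)\big)\in HF^+(-M).$$
By (H2), this vanishes unless $x$ restricts to zero on $M_\Lambda$. That is,
$$f_\Lambda(x)\neq0\ \Longrightarrow\ x\in G_\Lambda.\tag{A}$$
For $\Lambda\subset\Lambda'$, write (H3) for the link $\Lambda'\setminus\Lambda$ in $(M_\Lambda,\xi_\Lambda)$, apply $F_{X_\Lambda,\mathfrak k_\Lambda+x}$ to both sides, and use (H1). This gives
$$f_\Lambda(x)=\sum_{y\mapsto x}\pm f_{\Lambda'}(y),\tag{B}$$
where $y$ runs over the preimages of $x$ in $H_1(M\setminus\Lambda')$.

We will show that (A) and (B) alone force $f_\Lambda$ to be supported at $0$. The idea is to add a satellite $C$ of $\Lambda$, and then forget $\Lambda$.

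### The divisibility argument

**Lemma 2.** *Let $\Lambda$ be a Legendrian link and $n\ge1$. There is a Legendrian link $C$, disjoint from $\Lambda$, such that the map*
$$b:H_1\big(M\setminus(\Lambda\cup C)\big)\to H_1(M\setminus C)$$
*is injective on $G_{\Lambda\cup C}$, and $G_C=b(nG_{\Lambda\cup C})$.*

*Proof.* Let $U=\bigsqcup U^j$ be a closed tubular neighbourhood of $\Lambda=\bigsqcup\Lambda^j$. Let $\ell^j,\mu^j\subset\partial U^j$ be the surgery slope and the meridian. To define linking numbers in $U^j$, regard it as an unknotted solid torus in $S^3$, with $\ell^j$ bounding a disc outside it.

Choose a Legendrian knot $C^j$ in $\operatorname{int}U^j\setminus\Lambda^j$ that is homologous in $U^j\setminus\Lambda^j$ to $n\ell^j$. It winds $n$ times around $U^j$ and has linking number $0$ with $\Lambda^j$.

We can change its contact framing arbitrarily within a small Darboux ball: stabilization lowers it by $1$, and connected sum with the $tb=1$ trefoil raises it by $2$. Arrange in this way that the surgery longitude of $C^j$ has linking number $0$ with $C^j$.

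The space $U^j\setminus(\Lambda^j\cup C^j)$ is a link complement in $S^3$. So a class in its first homology is determined by its winding number and its linking numbers with $\Lambda^j$ and $C^j$:

| curve | winding | lk with $\Lambda^j$ | lk with $C^j$ |
|---|---|---|---|
| surgery longitude of $\Lambda^j$ | $1$ | $0$ | $0$ |
| surgery longitude of $C^j$ | $n$ | $0$ | $0$ |
| $\ell^j$ | $1$ | $0$ | $0$ |
| $\mu^j$ | $0$ | $1$ | $n$ |

The two surgery longitudes are therefore homologous to $\ell^j$ and $n\ell^j$. Hence the $\ell^j$ generate $G_{\Lambda\cup C}$, and $G_C=b(nG_{\Lambda\cup C})$.

In $H_1(U^j\setminus C^j)\cong\mathbb Z^2$, the classes $\ell^j$ and $\mu^j$ are $(1,0)$ and $(0,n)$. So $H_1(\partial U)\to H_1(U\setminus C)$ is injective. Put $E=M\setminus\operatorname{int}U$. The Mayer–Vietoris sequence
$$H_1(\partial U)\to H_1(E)\oplus H_1(U\setminus C)\to H_1(M\setminus C)$$
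then shows that $H_1(E)\to H_1(M\setminus C)$ is injective. Every element of $G_{\Lambda\cup C}$ comes from $H_1(E)$, since $\ell^j\subset E$. So $b$ is injective on $G_{\Lambda\cup C}$. ∎

**Proposition 3.** *For every Legendrian link $\Lambda$, we have $f_\Lambda(x)=0$ for $x\ne0$, and $f_\Lambda(0)=\pm c^+(\xi)$.*

This is the statement of [Gh, Lemma 2.11].

*Proof.* Suppose $f_\Lambda(x)\neq0$. Fix $n\ge1$, and take $C$ from Lemma 2. By (B), some preimage $y$ of $x$ has $f_{\Lambda\cup C}(y)\ne0$. By (A), $y\in G_{\Lambda\cup C}$.

Now apply (B) to the sublink $C\subset\Lambda\cup C$ and the class $b(y)$. By (A), only elements of $G_{\Lambda\cup C}$ contribute to the sum, and $b$ is injective on that group. So there is just one nonzero term:
$$f_C(b(y))=\pm f_{\Lambda\cup C}(y)\ne0.$$
By (A) again, $b(y)\in G_C=b(nG_{\Lambda\cup C})$. Injectivity gives $y\in nG_{\Lambda\cup C}$, so its image $x$ is divisible by $n$.

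This holds for every $n$, and $H_1(M\setminus\Lambda)$ is finitely generated. Hence $x=0$. The value of $f_\Lambda(0)$ now follows from (H3). ∎

*Proof of the Theorem in case (2).* Here $Z=X_{L_1}=X_{L_2}$ and $\mathfrak k_i=\mathfrak k_{L_i}$. Since $c^+(\xi)\ne0$, Proposition 3 says that $\mathfrak k_i$ is the only Spin$^c$ structure $\mathfrak s$ on $Z$ with $F_{Z,\mathfrak s}(c^+(\xi_i))\neq0$. By (H2), $c^+(\xi_1)=\pm c^+(\xi_2)$. Thus $\mathfrak k_1=\mathfrak k_2$, and Lemma 1 applies. ∎
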